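\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}

\title{\bf Almost optimal Hessian estimates for generalized special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove interior Hessian estimates for the special Lagrangian equation with a Lipschitz matrix twist and a Lipschitz critical or supercritical phase, in all dimensions $n\ge3$. The bound is $\exp(CM\log^qM)$ with $M=3+\osc u$, and it is optimal up to the logarithm. The accompanying gradient estimate is linear and needs no continuity of the coefficients. As a consequence, continuous viscosity solutions are $C^{2,\alpha}$.
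\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
F(D^2u,x):=\sum_{i=1}^n\arctan\lambda_i=\theta(x),\qquad n\ge3,
\end{equation}
where $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $A(x)^{-1}D^2u$ and the twist $A(x)$ is a symmetric positive definite matrix. For $A=I$ it is the Lagrangian mean curvature equation, and if $\theta$ is also constant it is the special Lagrangian equation of Harvey--Lawson \cite{HL}. For $A=f(x)I$ and constant $\theta$ it is the generalized special Lagrangian equation proposed by Yuan and studied by Zhou \cite{Z1}. That case contains $\sigma_2=f^2$ for $n=3$ and $\sigma_3/\sigma_1=f^2$ for $n=3,4$.

The critical phase is $\Theta_c=(n-2)\pi/2$, see Yuan \cite{Y}. Below it there are singular solutions \cite{NV,WY13}. We use two conditions on the coefficients:
\begin{gather}
\Lambda^{-1}I\le A\le\Lambda I,\label{bdd}\\
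|DA|+|D\theta|\le\Lambda.\label{lip}
\end{gather}
Our main results are the following two estimates.

\begin{theorem}\label{T1}
Let $u$ be a smooth solution of \eqref{eq} in $B_1$, where $A,\theta$ are smooth and satisfy \eqref{bdd}, \eqref{lip}. Put $M=3+\osc_{B_1}u$.

{\rm(a)} If $|\theta|\ge\Theta_c$, then, with $q$ depending only on $n$,
$$|D^2u(0)|\le\exp\big[C(n,\Lambda)\,M(\log M)^{q}\big].$$

{\rm(b)} If $|\theta|\ge\Theta_c+\delta$ for some $\delta>0$, then
$$|D^2u(0)|\le\exp\big[C(n,\Lambda,\delta)\,M\big].$$
\end{theorem}

\begin{theorem}\label{T2}
Let $u$ be a smooth solution of \eqref{eq} in $B_1$. Suppose that \eqref{bdd} holds, $\theta\ge\Theta_c$, and $\osc_{B_1}\theta\le\pi-\delta$ for some $\delta>0$. No continuity of $A$ or $\theta$ is assumed. Then
$$|Du(0)|\le C(n,\Lambda,\delta)\,(1+\osc_{B_1}u).$$
\end{theorem}

No bound in Theorem \ref{T1} can be better than $e^{cM}$, even for $A=I$ and constant phase; see Mooney--Shankar \cite{MoS} and Appendix \ref{ex}. So (b) is optimal, and (a) is optimal up to the logarithm. We do not know whether the logarithm can be removed. Condition \eqref{lip} cannot be relaxed to a H\"older bound on $A$ \cite{Z1} or on $\theta$ \cite{D}. In Theorem \ref{T2} the inequality $\osc\theta\le\pi$ is automatic, and Appendix \ref{ex} shows that the estimate fails for $\delta=0$.

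\begin{theorem}\label{T3}
Let $A,\theta$ be Lipschitz on $\overline B_1$, with $A>0$ and $\Theta_c\le\theta<n\pi/2$ there. For each $\varphi\in C^0(\partial B_1)$, equation \eqref{eq} has a unique solution $u\in C^0(\overline B_1)\cap C^2(B_1)$ with $u=\varphi$ on $\partial B_1$. It lies in $C^{2,\alpha}_{\rm loc}(B_1)$ for all $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}[Interior regularity]\label{T4}
Let $A,\theta$ be locally Lipschitz in $B_1$, with $A>0$ and $\Theta_c\le|\theta|<n\pi/2$. Then every continuous viscosity solution of \eqref{eq} lies in $C^{2,\alpha}_{\rm loc}(B_1)$ for all $\alpha\in(0,1)$.
\end{theorem}

Theorem \ref{T1} contains the main theorem of \cite{Z1}, which treats a scalar twist and a constant phase and does not specify the dependence on $M$. For $A=I$ and Lipschitz $\theta$, Hessian estimates are due to Zhou \cite{Z2} in the supercritical case and to Ding \cite{D} when $\theta$ may reach $\Theta_c$. Ding's proof is by compactness and gives no explicit bound. To our knowledge, matrix twists have not been treated before.

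The growth rate in (a) appears to be new already for the special Lagrangian equation, and in particular for $\sigma_2=1$ in dimension three. For that equation Wang--Yuan \cite{WY14}, after Warren--Yuan \cite{WaY}, obtained $\exp(CM^{2n-2})$ for $|\theta|\ge\Theta_c$ and $\exp(CM^{2n-4})$ at the critical phase. Mooney--Shankar \cite{MoS} obtained the optimal exponential rate for constant phase under a semiconvexity condition. Such a condition is not available at the critical phase.

Gradient estimates for $A=I$ and variable $\theta\ge\Theta_c$ were proved by Bhattacharya--Mooney--Shankar \cite{BMS} for $C^2$ phases and by Chen--Zhou--Zhu \cite{CZZ1} for Lipschitz phases. The case of a Lipschitz scalar twist is in \cite{Z1}. In another direction, interior regularity for $\sigma_2$ equations is now known in all dimensions, by Li--Wu \cite{LW} for constant and Chen--Zhou--Zhu \cite{CZZ2} for H\"older right-hand sides. For the equation $\sigma_2=f^2$ our contribution is therefore the growth rate.

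The proof of (a) builds on the integral method of \cite{WY14}, and on the idea of \cite{Z1} that $b=\log(8\Delta u)$ satisfies a Jacobi inequality whose error is a divergence. We first establish such an inequality for \eqref{eq}. There are then two new steps. One is a weighted inequality for products of Hessian eigenvalues which does not involve $A$ or $\theta$. It gives Theorem \ref{T2}, and it bounds the volume of the graph $(x,Du)$ in a unit ball by a power of $\log M$. (Related weighted integrals appear in Trudinger--Wang \cite{TW}.) The other is a splitting of $b$, in each unit ball, into a part bounded by a power of $\log M$ and a part with negligible gradient. It comes from Moser iteration started at a small exponent, a device used by Bombieri--Giusti \cite{BG}. The splitting lets us integrate by parts in the terms containing $Db$, instead of estimating them by the volume of the whole graph. Part (b) uses Lewy's change of variables and a chain of weak Harnack inequalities, in the spirit of \cite{MoS}.

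\begin{notation}
$B_r$ is the ball of radius $r$ about $0\in\R^n$. We write $\ell_i=\sqrt{1+\lambda_i^2}$ and $T=\sum_i\lambda_i$. The eigenvalues of $D^2u$ itself are $\mu_1\ge\dots\ge\mu_n$, and $P_k=|\mu_1\cdots\mu_k|$, $P_0=1$. The symbols $D,\dv,\Delta$ are Euclidean, while $\nabla,\dv_g,\Delta_g,\langle\cdot,\cdot\rangle$ and $|\nabla\phi|$ refer to the metric $g$ defined below. Unless stated otherwise, $C$ and $O(\cdot)$ depend only on $n$.
\end{notation}

\section{Preliminary inequalities on the Lagrangian graph}

\subsection{Preliminaries}

The first lemma is elementary; compare \cite[Lemma 2.1]{WY14}.

\begin{lemma}\label{eig}
Suppose that $\sum_i\arctan\lambda_i=\theta\ge\Theta_c$, and let $0<\delta\le\pi/2$.

{\rm(i)} For $i\ne j$ we have $\lambda_i+\lambda_j\ge\ell_i^2/(3\ell_1)$. Moreover $\lambda_{n-1}>|\lambda_n|$ and $\ell_1/2\le T\le n\ell_1$.

{\rm(ii)} If $\lambda_n<0$, then $\sum_{i<n}1/\lambda_i\le1/|\lambda_n|$. In all cases, $\sum_i\lambda_it_i^2\ge0$ whenever $\sum_it_i=0$.

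{\rm(iii)} If $\theta\ge\Theta_c+\delta$, then $\lambda_n\ge-\cot\delta$. If $\theta\le n\pi/2-\delta$, then $\lambda_n\le\cot(\delta/n)$.
\end{lemma}

\begin{proof}
Write $\lambda_i=\cot\alpha_i$ with $0<\alpha_1\le\dots\le\alpha_n<\pi$. Then $\sin\alpha_i=1/\ell_i$ and $\sum_i\alpha_i=n\pi/2-\theta\le\pi$. This gives (iii).

Since $n\ge3$, for $i\ne j$ we have $\alpha_1\le\alpha_i+\alpha_j\le\pi-\alpha_1$. Hence
$$\lambda_i+\lambda_j=\ell_i\ell_j\sin(\alpha_i+\alpha_j)\ge\ell_i\ell_j/\ell_1>0.$$
Thus $\lambda_{n-1}>|\lambda_n|$, $\ell_1=\max\ell_i$, and $\ell_i^2\le\ell_i\ell_j+|\lambda_i^2-\lambda_j^2|\le3\ell_1(\lambda_i+\lambda_j)$. Also $\alpha_1\le\pi/3$, so $T\ge\lambda_1\ge\ell_1/2$.

If $\lambda_n<0$, then $\sum_{i<n}\alpha_i\le\pi-\alpha_n<\pi/2$, and superadditivity of the tangent gives the first claim of (ii). The second follows from $t_n^2\le(\sum_{i<n}\lambda_i^{-1})\sum_{i<n}\lambda_it_i^2$.
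\end{proof}

Under \eqref{bdd}, the min-max principle shows that $\mu_i$ and $\lambda_i$ have the same sign and that $\Lambda^{-1}|\lambda_i|\le|\mu_i|\le\Lambda|\lambda_i|$.

For the Hessian estimate we will rescale so that $u,A,\theta$ are smooth in $B_8$ and
\begin{equation}\label{N}
\theta\ge\Theta_c,\qquad |A-I|+|DA|+|D\theta|\le\epsilon\qquad\text{in }B_8,
\end{equation}
where $\epsilon=\epsilon(n)\le1/40$ is fixed in Section \ref{S3}. We identify the graph $(x,Du)$ with $B_8$ and give it the metric induced by $A\,dx^2+A^{-1}dy^2$:
$$g=A+D^2u\,A^{-1}D^2u,\qquad V=\sqrt{\det g},\qquad dv_g=V\,dx.$$
It is comparable to $I+(D^2u)^2$. Hence $|\nabla x_k|+|\nabla u_k|\le C$, every vector $Z$ satisfies $|Z|_g\le C(|Z|+|D^2u\,Z|)$, and $V$ is comparable to $\sum_{k=0}^nP_k$.

We regard $A,D^2u,g$ as bilinear forms. Linear coordinates are \emph{adapted} at a point if there $A=I$ and $D^2u=\operatorname{diag}(\lambda_i)$, so that $g_{ij}=\ell_i^2\delta_{ij}$. In such coordinates the original Laplacian is $\Delta=\gamma^{kl}\partial_{kl}$, where $\gamma$ is a constant symmetric matrix with $|\gamma-I|\le\epsilon$.

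\begin{lemma}\label{geo}
Assume \eqref{N} and put $\beta_k=g^{ij}u_{ijk}$. Then $|\beta|\le C$, and
$$\Delta_g\phi=g^{ij}\phi_{ij}-\langle Y,\nabla\phi\rangle\quad\text{with }|Y|_g\le C.$$
In particular $|\Delta_gx_k|+|\Delta_gu_k|\le C$.
\end{lemma}

\begin{proof}
Use adapted coordinates. Differentiating $\theta=\arg\det(A+\sqrt{-1}D^2u)$ gives
$\theta_k=\sum_i\ell_i^{-2}(u_{iik}-\lambda_i\partial_kA_{ii})$, so $|\beta|\le C$. Next,
\begin{equation}\label{dg}
\partial_kg_{ij}=(\lambda_i+\lambda_j)u_{ijk}+(1-\lambda_i\lambda_j)\partial_kA_{ij}
=(\lambda_i+\lambda_j)u_{ijk}+O(\ell_i\ell_j).
\end{equation}
The covariant components of $Y$ are therefore
$$Y_k=\sum_i\ell_i^{-2}\big(\partial_ig_{ik}-\tfrac12\partial_kg_{ii}\big)=\lambda_k\beta_k+O(\ell_k)=O(\ell_k).$$
This says that $|Y|_g\le C$.
\end{proof}

\subsection{A weighted integral inequality}

This subsection does not use the equation. Let $u$ be a smooth function on an open set such that, for some $\kappa\ge1$,
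\begin{equation}\label{str}
|\mu_n|\le\kappa\mu_{n-1},\qquad \mu_n\le\kappa.
\end{equation}
Here constants may also depend on $\kappa$. For $J\subset\{1,\dots,n\}$ put $\mu_J=\prod_{i\in J}\mu_i$, so that $|\mu_J|\le CP_{|J|}$. Let $N_k=(\partial\sigma_k(D^2u)/\partial u_{ij})$ be the Newton tensor, whose rows are divergence free. For $y\in\R^n$, $p>0$ and $1\le k\le n$ define
$$\xi=Du-y,\qquad W=\sqrt{1+|\xi|^2},\qquad Z_k=W^{p-k}N_k\xi.$$
In orthonormal coordinates that diagonalize $D^2u$ at a point, $N_k$ is diagonal, with entries $\sum_{|J|=k,\,J\ni i}\mu_{J\setminus\{i\}}$. Since $\dv(N_k\xi)=k\sigma_k$ and $DW=D^2u\,\xi/W$, we find
\begin{equation}\label{divZ}
\dv Z_k=W^{p-k}\sum_{|J|=k}c_J\mu_J,\qquad c_J=k+(p-k)\sum_{i\in J}\frac{\xi_i^2}{W^2}.
\end{equation}
Each $c_J$ lies between $p$ and $k$. We also have
\begin{equation}\label{Z}
|Z_k|\le CW^{p-k+1}P_{k-1},\qquad |D^2u\,Z_k|\le CW^{p-k+1}P_k.
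\end{equation}

\begin{prop}\label{chain}
Assume \eqref{str}. Let $h\ge0$ be smooth, let $a\ge1$, and let $\eta$ be Lipschitz with compact support, $0\le\eta\le1$, $|D\eta|\le1$. Put
$$I_k=\int h\,\eta^{a+k}W^{p-k}P_k\,dx,\qquad
E=\sum_{k=1}^n\Big|\int\eta^{a+k}Z_k\cdot Dh\,dx\Big|,\qquad
\Gamma=\frac{a+p}{\min(p,1)}.$$
Then $\sum_{k=0}^nI_k\le C(n,\kappa)\,\Gamma^{c(n)}(I_0+E)$.
\end{prop}

\begin{proof}
Integration by parts and \eqref{Z} give
\begin{equation}\label{ibp}
\Big|\int h\,\eta^{a+k}\dv Z_k\,dx\Big|\le E+Ca\,I_{k-1}.
\end{equation}
Since $-\mu_n\ge|\mu_n|-2\kappa$, formula \eqref{divZ} gives
$$-\dv Z_n\ge W^{p-n}\big[\min(p,1)P_n-C(p+1)P_{n-1}\big].$$
As $\eta\le1\le W$, it follows that
\begin{equation}\label{top}
I_n\le C\Gamma(I_{n-1}+E).
\end{equation}

Now let $k<n$ and $\mu_n^-=\max(-\mu_n,0)$. Only terms with $n\in J$ can be negative in \eqref{divZ}, so
$$\dv Z_k\ge W^{p-k}\big[\min(p,1)P_k-C(p+1)\mu_n^-P_{k-1}\big].$$
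For $s\ge0$ and $0<\tau\le1$ we have $s\le\tau^{-1}+\tau s^{n-k+1}$, because $n-k+1\ge2$. Take $s=\eta\mu_n^-/W$, and note that $(\mu_n^-)^{n-k+1}P_{k-1}\le CP_n$ by \eqref{str}. With \eqref{ibp} we obtain
\begin{equation}\label{mid}
I_k\le C\Gamma(\tau^{-1}I_{k-1}+\tau I_n+E).
\end{equation}

We show by downward induction that $I_k+\dots+I_n\le C\Gamma^{c_k}(I_{k-1}+E)$. For $k=n$ this is \eqref{top}. Suppose it holds for $k+1$. Insert the resulting bound for $I_n$ in \eqref{mid}, and take $\tau$ to be a small multiple of $\Gamma^{-1-c_{k+1}}$. The term $I_k$ on the right is absorbed, leaving $I_k\le C\Gamma^{c_{k+1}+2}(I_{k-1}+E)$. So the claim holds with $c_k=2c_{k+1}+2$. The case $k=1$ proves the proposition.
\end{proof}

\subsection{Sobolev inequality}

Assume \eqref{N} again. For $y\in\R^n$ and $r\le6$ put
$$S_r=S_r(y)=\{x:\ |x|<r,\ |Du(x)-y|<r\}.$$
For $r<R\le 6$, a function of $\max(|x|,|Du-y|)$ gives a Lipschitz cutoff that equals $1$ on $S_r$, vanishes outside $S_R$, and has $g$-gradient at most $C/(R-r)$. The following weak version of the Michael--Simon inequality \cite{MiS} is enough for us.

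\begin{prop}\label{sob}
Let $\chi=1+1/n$ and $m=1+\int_{S_6}dv_g$. If $\phi\ge0$ is Lipschitz and vanishes outside $S_4$, then
$$\Big(\int\phi^\chi\,dv_g\Big)^{1/\chi}\le Cm\int(|\nabla\phi|+\phi)\,dv_g.$$
\end{prop}

\begin{proof}
Fix $x_0\in S_4$ and put $A_0=A(x_0)$. Let $r(x)$ be the distance from $(x,Du(x))$ to $(x_0,Du(x_0))$ in the constant metric $A_0dx^2+A_0^{-1}dy^2$. It is comparable to the symmetric function $d(x,x_0)=|x-x_0|+|Du(x)-Du(x_0)|$. The constant metric induces on the graph a metric between $(1-C|x-x_0|)g$ and $(1+C|x-x_0|)g$. With Lemma \ref{geo} this gives
$$|\nabla r|^2\le1+C|x-x_0|,\qquad \Delta_g(r^2/2)\ge n-Cr.$$
Hence, away from $x_0$ and for $0<s\le n$,
\begin{equation}\label{mono}
\dv_g(r^{1-s}\nabla r)=r^{-s}\big[\Delta_g(r^2/2)-s|\nabla r|^2\big]\ge(n-s)r^{-s}-Cr^{1-s}.
\end{equation}
Take $s=n$, multiply by $\phi$, integrate over $\{r>\rho\}$ and let $\rho\to0$. The two metrics agree at $x_0$, so the boundary term tends to $|\partial B_1|\phi(x_0)$. Thus
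\begin{equation}\label{rep}
\phi(x_0)\le C\int_{S_4}(|\nabla\phi|+\phi)\,d(\cdot,x_0)^{1-n}\,dv_g.
\end{equation}
Next take $s=(n-1)\chi=n-1/n$, and test \eqref{mono} with a cutoff between $S_5$ and $S_6$. The boundary term now tends to zero. We have $r\ge1/C$ outside $S_5$, and $Cr^{1-s}\le r^{-s}/(2n)+C'$. Therefore
$$\int_{S_4}d(\cdot,x_0)^{(1-n)\chi}\,dv_g\le Cm\qquad\text{for all }x_0\in S_4.$$
Since $d$ is symmetric, Minkowski's integral inequality applied to \eqref{rep} gives the result.
\end{proof}

\section{Trace Jacobi inequality}\label{S3}

Under \eqref{N}, Lemma \ref{eig}(i) gives $|\Delta u-T|\le C\epsilon T$. So for small $\epsilon$, $\Delta u$ is comparable to $\ell_1$ and
$$b:=\log(8\Delta u)\ge1.$$

\begin{lemma}\label{jac}
If $\epsilon=\epsilon(n)$ is small and \eqref{N} holds, there is a smooth vector field $X$ with $|X|_g\le C$ such that
\begin{equation}\label{J}
\dv_g(\nabla b-X)\ge\frac1{20}|\nabla b|^2-C.
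\end{equation}
\end{lemma}

We first treat the terms that are quadratic in the third derivatives.

\begin{lemma}\label{ten}
Suppose that $\sum_i\arctan\lambda_i\ge\Theta_c$. Let $U_{ijk}$ be fully symmetric, with $\sum_i\ell_i^{-2}U_{iik}=0$ for each $k$. Put
$$Q_{kl}=\sum_{i,j}\frac{\lambda_i+\lambda_j}{\ell_i^2\ell_j^2}U_{ijk}U_{ijl},\qquad Q=\sum_kQ_{kk},\qquad \|U\|^2=\sum_{i,j,k}\ell_i^{-2}U_{ijk}^2.$$
Then the matrix $(Q_{kl})$ is nonnegative, and
\begin{equation}\label{Q}
\sum_k\ell_k^{-2}\Big(\sum_iU_{iik}\Big)^2\le\frac89\,TQ,\qquad \|U\|^2\le CTQ.
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in\R^n$. In $\sum Q_{kl}e_ke_l$, each term with $i\ne j$ is nonnegative by Lemma \ref{eig}(i), and the terms with $i=j$ have nonnegative sum by Lemma \ref{eig}(ii). So $(Q_{kl})\ge0$.

Fix $k$ and put $t_i=\ell_i^{-2}U_{iik}$. Then $\sum t_i=0$ and $\sum_iU_{iik}=\sum_i\lambda_i^2t_i$. Let $Q^{(k)}$ be the sum of those terms of $Q$ whose index triple is a permutation of some $(i,i,k)$. By Lemmas \ref{eig} and \ref{quad},
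$$\frac12\ell_k^2Q^{(k)}=\ell_k^2\sum_i\lambda_it_i^2+\sum_{i\ne k}(\lambda_i+\lambda_k)\ell_i^2t_i^2\ge\frac9{16T}\Big(\sum_i\lambda_i^2t_i\Big)^2.$$
The terms of $Q$ that belong to no $Q^{(k)}$ have three distinct indices and are nonnegative. Summing over $k$ gives the first inequality.

For $i\ne j$, the first paragraph of the proof and the bound $\lambda_i+\lambda_j\ge\ell_j^2/(3\ell_1)$ give $\ell_i^{-2}U_{ijk}^2\le3\ell_1Q$. By symmetry of $U$, this controls every term of $\|U\|^2$ except the $\ell_k^{-2}U_{kkk}^2$. For these, write $U_{kkk}=\sum_iU_{iik}-\sum_{i\ne k}U_{kii}$ and use the first inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jac}]
In the original coordinates let $X=(\Delta u)^{-1}\sum_k\beta_k\partial_k$. Then $|X|_g\le C\ell_1/\Delta u\le C$. We compute at a point in adapted coordinates, where $X^k=\gamma^{kl}\beta_l/\Delta u$.

Put $U_{kkk}=u_{kkk}-\ell_k^2\beta_k$, and $U_{ijk}=u_{ijk}$ for all other triples. Lemma \ref{ten} applies to $U$. By \eqref{dg},
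\begin{equation}\label{err}
u_{ijk}=U_{ijk}+O(\ell_i\ell_j),\qquad
\partial_kg_{ij}=(\lambda_i+\lambda_j)U_{ijk}+O\big((\ell_i+\ell_j)\ell_i\ell_j\big).
\end{equation}
Write $\mathcal Q=Q/\Delta u$, so that $\|U\|\le C\sqrt{\mathcal Q}\,\Delta u$. Since $\partial_k\Delta u=\gamma^{ij}U_{ijk}+O(\ell_k^2)$, \eqref{Q} gives
$$|\nabla\Delta u|\le(\tfrac89TQ)^{1/2}+C\epsilon\|U\|+CT.$$
For small $\epsilon$ it follows that
\begin{equation}\label{gradb}
|\nabla b|^2\le\tfrac9{10}\mathcal Q+C.
\end{equation}

Differentiate $g^{ij}u_{ijl}=\beta_l$ in $x_k$ and contract with $\gamma^{kl}$. By \eqref{err},
\begin{align*}
g^{ij}(\Delta u)_{ij}&=\gamma^{kl}\partial_k\beta_l+\gamma^{kl}\sum_{i,j}\frac{(\partial_kg_{ij})\,u_{ijl}}{\ell_i^2\ell_j^2}\\
&=\gamma^{kl}\partial_k\beta_l+\gamma^{kl}Q_{kl}+O(\|U\|+T).
\end{align*}
Here $\gamma^{kl}Q_{kl}\ge(1-\epsilon)Q$, because $(Q_{kl})\ge0$. Also $\partial_k\log V=\frac12\sum_i\ell_i^{-2}\partial_kg_{ii}=O(\|U\|+T)$, so
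$$\dv_gX=\frac{\gamma^{kl}\partial_k\beta_l}{\Delta u}-\langle X,\nabla b\rangle+O(\sqrt{\mathcal Q}+1).$$
By Lemma \ref{geo}, $\Delta_gb=g^{ij}(\Delta u)_{ij}/\Delta u-|\nabla b|^2-\langle Y,\nabla b\rangle$. The derivatives of $\beta$ cancel in $\Delta_gb-\dv_gX$. Using \eqref{gradb} and $\epsilon\le1/40$, we conclude that
\[\Delta_gb-\dv_gX\ge\big(\tfrac1{10}-\epsilon\big)\mathcal Q-C\sqrt{\mathcal Q}-C\ge\tfrac1{20}\mathcal Q-C\ge\tfrac1{20}|\nabla b|^2-C.\qedhere\]
\end{proof}

\section{A priori interior estimates}

\subsection{Proof of Theorem \ref{T1}}

We use Theorem \ref{T2}, which is proved independently in the next subsection.

Replacing $u$ by $-u$ if necessary, we may assume $\theta\ge\Theta_c$. Let $L=A(0)^{-1/2}$ and replace $u,A,\theta$ by $r^{-2}u(rLx)$, $LA(rLx)L$, $\theta(rLx)$. This preserves \eqref{eq}, and \eqref{N} holds if $r=r(n,\Lambda)$ is small. In particular $\osc_{B_8}\theta\le\pi/2$. Subtract an affine function so that $u(0)=0$ and $Du(0)=0$. By Theorem \ref{T2} on unit balls,
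$$K:=3+\sup_{B_7}|Du|\le C(n,\Lambda)M.$$
Since $|D^2u|\le Ce^b$, it suffices to prove that
\begin{align}
b(0)&\le CK(\log K)^{q(n)}&&\text{if }\theta\le n\pi/2-\pi/4\text{ in }B_8,\label{goalA}\\
b(0)&\le C(n,\delta)K&&\text{if }\theta\ge\Theta_c+\delta\text{ in }B_8.\label{goalB}
\end{align}
Indeed, if the hypothesis of \eqref{goalA} fails, then that of \eqref{goalB} holds with $\delta=\pi/4$.

Steps 1--4 prove \eqref{goalA}. In that case Lemma \ref{eig} gives \eqref{str} with $\kappa=\kappa(n)$. We write $\LL$ for a quantity $C(\log K)^c$, where $C$ and $c$ depend only on $n$ and may change from line to line.

\medskip\noindent{\bf Step 1.} \emph{Local volume.}
Let $|y|\le K+6$ and $p=1/\log K$. In $B_7$ we have $W\le CK$, hence $1\le W^p\le C$. Proposition \ref{chain} with $h=1$, $a=1$ and $\eta=\min\{1,(7-|x|)_+\}$ gives
\begin{equation}\label{mass}
\sum_{k=0}^n\int_{B_6}W^{-k}P_k\,dx\le\LL.
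\end{equation}
On $S_6(y)$ we have $W\le7$, and $S_6(y)$ is empty for $|y|>K+6$. Therefore
\begin{equation}\label{vol}
\int_{S_6(y)}dv_g\le\LL\qquad\text{for all }y\in\R^n.
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{Iteration.}
Fix $y$. Let $G>0$ be locally Lipschitz on $[1,\infty)$, with $-\frac1{40}\le(\log G)'\le\nu$ for some $\nu\ge1$. Considering the two signs of $G'$ separately, we see that
$$G'(b)\langle\nabla b-X,\nabla b\rangle\ge-G(b)\big(\tfrac1{30}|\nabla b|^2+C\nu\big).$$
Test \eqref{J} with $\phi^2G(b)$, where $\phi$ is a cutoff. As $\frac1{30}<\frac1{20}$, Cauchy's inequality gives
\begin{equation}\label{cac}
\int\phi^2G(b)|\nabla b|^2\,dv_g\le C\nu\int(\phi^2+|\nabla\phi|^2)G(b)\,dv_g.
\end{equation}
Apply Proposition \ref{sob} to $\phi^2G(b)$, and use \eqref{vol}, \eqref{cac} and $|\nabla G(b)|\le\nu G(b)(1+|\nabla b|^2)$. With norms taken in $dv_g$,
$$\|G(b)\|_{L^\chi(S_r)}\le\frac{\LL\nu^2}{(R-r)^2}\|G(b)\|_{L^1(S_R)},\qquad0<r<R\le4.$$
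Now suppose that $-\frac1{40}\chi^{-j}\le(\log G)'\le1$, and let $\frac12\le r\le2$. For $0\le i<j$, apply the last inequality to $G^{\chi^i}$, with $\nu=\chi^i$ and radii $r(1+2^{-i-1})$, $r(1+2^{-i})$. Since $\sum_i(i+1)\chi^{-i}<\infty$, we get
\begin{equation}\label{rh}
\|G(b)\|_{L^{\chi^j}(S_r)}\le\LL\,\|G(b)\|_{L^1(S_{2r})},
\end{equation}
with $\LL$ independent of $j$, $G$ and $y$. The choice $G(t)=t$, $y=0$, $r=\frac12$ and $j\to\infty$ gives
\begin{equation}\label{mv}
b(0)\le\LL\int_{S_1(0)}b\,dv_g.
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{Splitting.}
We claim that for each $y$ there is a function $b_y\in C^1(B_8)$ with
\begin{equation}\label{split}
0\le b_y\le\LL,\qquad\int_{S_2(y)}|\nabla(b-b_y)|\,dv_g\le\LL K^{-n}.
\end{equation}
Let $s=\chi^j$ be the least power of $\chi$ with $s\ge1+2n\log K$. For $t\in\R$, apply \eqref{rh} with $r=2$ and $G=e^{-|\,\cdot\,-t|/(40s)}$:
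$$\int_{S_2}e^{-|b-t|/40}\,dv_g\le\Phi(t)^s,\qquad\text{where}\quad\Phi(t):=\LL\int_{S_4}e^{-|b-t|/(40s)}\,dv_g.$$
Fubini's theorem, \eqref{vol} and $s\le C\log K$ give $\int_\R\Phi\,dt\le\LL$. So the set $\Sigma=\{t:\Phi(t)>1/e\}$ has measure at most $\LL$. Outside $\Sigma$ we have $\Phi^s\le K^{-2n}\Phi$. Define
$$\zeta(\tau)=\frac1{80}\int_\Sigma e^{-|\tau-t|/40}\,dt\in[0,1],\qquad b_y=\int_{-\infty}^b\zeta(\tau)\,d\tau.$$
Then $0\le b_y\le|\Sigma|$ and $\nabla(b-b_y)=(1-\zeta(b))\nabla b$. Moreover
$$\int_{S_2}(1-\zeta(b))\,dv_g=\frac1{80}\int_{\R\setminus\Sigma}\int_{S_2}e^{-|b-t|/40}\,dv_g\,dt\le\LL K^{-2n}.$$
By \eqref{cac} with $G=1$, we have $\int_{S_2}|\nabla b|^2dv_g\le\LL$. The Cauchy--Schwarz inequality now gives \eqref{split}.

\medskip\noindent{\bf Step 4.} \emph{Proof of \eqref{goalA}.}
Apply Proposition \ref{chain} with $h=b$, $y=0$, $p=1/\log K$, $a=1$ and $\eta=\min\{1,(2-|x|)_+\}$. On $S_1(0)$ we have $\eta=1$ and $W\le2$, so \eqref{mv} gives
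$$b(0)\le\LL\sum_{k=0}^nI_k\le\LL(I_0+E).$$
Here $I_0\le C\int_{B_2}\Delta u\,dx\le CK$. It remains to show that $E\le\LL K$.

Take a smooth partition of unity $\{\psi_j\}$ on $\overline B_K$ with at most $CK^n$ members, such that $\psi_j$ is supported in a ball $B_2(y_j)$ and $\sum_j|D\psi_j|\le C$. Fix $k$ and put $\Psi_j=\psi_j(Du)\eta^{k+1}Z_k$. This Lipschitz vector field vanishes outside $S_2(y_j)$. By \eqref{divZ} and \eqref{Z},
$$|\Psi_j|_g\le C(P_{k-1}+P_k)\le CV,\qquad\sum_j|\dv\Psi_j|\le CW^{1-k}(P_{k-1}+P_k)\quad\text{in }B_2.$$
Now write
$$\int\eta^{k+1}Z_k\cdot Db\,dx=\sum_j\int\Psi_j\cdot D(b-b_{y_j})\,dx-\sum_j\int b_{y_j}\dv\Psi_j\,dx.$$
By \eqref{split}, the first sum is at most $CK^n\cdot\LL K^{-n}$ in absolute value. By \eqref{split}, \eqref{mass} and $W\le CK$, the second is at most
$$\LL\int_{B_2}\big(W^{1-k}P_{k-1}+KW^{-k}P_k\big)\,dx\le\LL K.$$
This proves \eqref{goalA}.

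\medskip\noindent{\bf Step 5.} \emph{Proof of \eqref{goalB}.}
Constants may now depend on $\delta$. By Lemma \ref{eig}(iii), $v=u+C|x|^2$ satisfies $D^2v\ge I$ for a suitable $C$. So $z=Dv(x)$ is a change of variables on $B_7$ with Jacobian at least $1$, and $g$ is comparable to $dz^2=(D^2v)^2$. By \eqref{J}, the function $w=e^{-b/20}$ satisfies
$$\dv_g\big(\nabla w+\tfrac1{20}wX\big)-\tfrac1{20}\langle X,\nabla w\rangle-Cw\le0.$$
In the variable $z$ this is a uniformly elliptic inequality in divergence form with bounded coefficients. The weak Harnack inequality for positive supersolutions \cite[Theorem 8.18]{GT} states that
\begin{equation}\label{wh}
\int_{B_{1/2}(z_0)}w\,dz\le C\inf_{B_{1/4}(z_0)}w\qquad\text{whenever }B_1(z_0)\subset Dv(B_7).
\end{equation}

We have $|Dv|\le CK$ in $B_1$. Choose $\rho=1/(CK)\le1$ so that $|x_0||Dv(x_0)|\le1$ for $x_0\in B_\rho$. We claim that \eqref{wh} applies at every point of the segment from $0$ to $Dv(x_0)$. Let $z=tDv(x_0)+e$ with $0\le t\le1$ and $|e|\le1$. Since $v(0)=0$, $Dv(0)=0$ and $D^2v\ge I$,
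$$v(x)\ge\tfrac12|x|^2,\qquad v(x)-Dv(x_0)\cdot x\ge\tfrac12|x-x_0|^2-1.$$
Hence $v(x)-z\cdot x\ge8-1-5>0$ for $|x|=5$. This function vanishes at $0$, so it has an interior minimum in $B_5$. Thus $z\in Dv(B_5)$, which proves the claim.

Applying \eqref{wh} along the segment, in at most $CK$ steps of length at most $1/4$, we get
$$\int_{B_{1/2}(Dv(x_0))}w\,dz\le e^{CK}w(0)\qquad\text{for all }x_0\in B_\rho.$$
The set $Dv(B_\rho)$ is covered by $CK^n$ such balls, so $\int_{B_\rho}w\,dx\le e^{CK}w(0)$. On the other hand $\int_{B_\rho}\Delta u\,dx\le CK\rho^{n-1}$, and Jensen's inequality gives $\int_{B_\rho}w\,dx\ge C^{-1}\rho^n(K/\rho)^{-1/20}$. Therefore $w(0)\ge e^{-CK}$, which is \eqref{goalB}. \qed

\subsection{Proof of Theorem \ref{T2}}

Here constants depend on $n,\Lambda,\delta$. Either $\theta\ge\Theta_c+\delta/2$ throughout $B_1$, or $\theta\le n\pi/2-\delta/2$ throughout $B_1$. In the first case $u+C|x|^2$ is convex by Lemma \ref{eig}(iii), and the estimate follows at once.

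In the second case Lemma \ref{eig} gives \eqref{str}, and $|D^2u|\le CP_1$. Take $h=1$, $y=0$ and $\eta=(\frac12-|x|)_+$ in Proposition \ref{chain}, and keep only $I_1$:
\begin{equation}\label{w21}
\int\eta^{a+1}W^{p-1}|D^2u|\,dx\le C(a+p)^c\int\eta^aW^p\,dx,\qquad a,p\ge1.
\end{equation}
We may assume $u(0)=0$. Integration by parts and \eqref{w21} with $a=p=1$ give
$$\int\eta^2|Du|^2dx\le\osc u\int(\eta^2|\Delta u|+2\eta|Du|)\,dx\le C\osc u\int\eta W\,dx.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{L2}
\int\eta^2W^2dx\le C(1+\osc u)^2.
\end{equation}

Since $|DW|\le|D^2u|$, \eqref{w21} also yields
$$\int|D(\eta^{a+1}W^p)|\,dx\le C(a+p)^{c+1}\int\eta^aW^p\,dx.$$
Let $p\ge2$, $a=np-n$ and $n'=n/(n-1)$, so that $(a+1)n'=npn'-n$. With $d\omega=\eta^{-n}dx$ on $B_{1/2}$, the Euclidean Sobolev inequality gives
$$\|\eta^nW\|_{L^{pn'}(\omega)}\le(Cp^{c+1})^{1/p}\|\eta^nW\|_{L^p(\omega)}.$$
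Iterating from $p=2$ we get $\sup\eta^nW\le C(\int\eta^nW^2dx)^{1/2}$. Since $\eta^n\le\eta^2$, \eqref{L2} finishes the proof. \qed

\section{Dirichlet problem}

The passage from a Hessian bound to a $C^{2,\alpha}$ bound, and the comparison argument that follows it, are standard; compare \cite[Section 4]{CZZ1}.

\begin{lemma}\label{EK}
In the setting of Theorem \ref{T1}, let $\theta\ge\Theta_c$ and $|D^2u|\le R$ in $B_1$. Then $\|D^2u\|_{C^\alpha(B_{1/2})}\le C(n,\Lambda,R,\alpha)$ for every $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
We have $\theta\le n\arctan(\Lambda R)$. Let $G(H,x)$ be the unique $t$ with $F(H-tA(x),x)=\theta(x)$. It depends smoothly on $(H,A(x),\theta(x))$, and $D_HG>0$. It is concave in $H$, because $\{H:F(H,x)\ge\theta(x)\}$ is convex for $\theta\ge\Theta_c$ \cite[Lemma 2.1]{Y}. Put
$$\tilde G(H,x)=\min_{|H'|\le R}\big\{G(H',x)+D_HG(H',x)\cdot(H-H')\big\}.$$
Then $\tilde G(D^2u,x)=0$. The operator $\tilde G$ is concave and uniformly elliptic, $\tilde G(0,\cdot)$ is bounded, and $|\tilde G(H,x)-\tilde G(H,x')|\le C(1+|H|)|x-x'|$. Solutions of such equations satisfy an interior $C^{2,\alpha_0}$ estimate for some $\alpha_0>0$, by the theorems of Evans--Krylov and Caffarelli \cite[Theorems 6.6 and 8.1]{CC}.

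As in Lemma \ref{geo}, $g^{ij}\partial_{ij}u_k=\beta_k$ is bounded, and the coefficients $g^{ij}$ are now H\"older continuous. Linear $W^{2,p}$ estimates for $u_k$ with large $p$ give the result.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
Let $v$ be a $C^2$ solution and $u$ a viscosity solution in a ball, both continuous up to the boundary. For $s>0$, $v+s|x|^2$ is a strict subsolution and $v-s|x|^2$ is a strict supersolution. Using them as test functions and letting $s\to0$, we see that $|u-v|$ attains its maximum on the boundary. This gives uniqueness. It also shows that Theorem \ref{T4} follows from Theorem \ref{T3}, applied on small balls.

For existence we solve a penalized problem on the torus $\mathbb T=\R^n/4\mathbb Z^n$, so that only interior estimates are needed. Suppose first that $\varphi\in C^\infty(\mathbb T)$. Extend $A,\theta$ by composing with a Lipschitz retraction of $\mathbb T$ onto $\overline B_1$. Mollify at scale $\tau\in(0,1)$ to obtain $A_\tau,\theta_\tau$ and the corresponding operator $F_\tau$. Fix $N$, independent of $\tau$, so large that $D^2\varphi<2NI$ and that $\underline u=\varphi+N(|x|^2-1)$ satisfies
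$$\underline\theta:=F_\tau(D^2\underline u,x)\ge\theta_\tau\quad\text{in }\R^n.$$
Note that $D^2\underline u$ is periodic.

Choose a positive $\overline\psi\in C^\infty(\mathbb T)$ equal to $\tau+2N(1-|x|^2)$ on $\overline B_1$. Then $\overline\theta:=F_\tau(D^2\underline u+D^2\overline\psi,x)$ is negative on $\overline B_1$. Choose a positive $k\in C^\infty(\mathbb T)$ that equals $\tau$ on $\overline B_1$ and is large on the compact set $\{\overline\theta\ge0\}$. For $0\le t\le1$ define
$$\vartheta_t(x,s)=\frac{n\pi}2-\Big(\frac{n\pi}2-t\theta_\tau(x)-(1-t)\underline\theta(x)\Big)e^{-k(x)s}.$$
If $k$ is large enough on $\{\overline\theta\ge0\}$, then
\begin{equation}\label{pen}
\partial_s\vartheta_t>0,\qquad\Theta_c\le\vartheta_t(x,0)\le\underline\theta,\qquad\vartheta_t(x,\overline\psi)\ge\overline\theta.
\end{equation}
We apply the continuity method to
$$F_\tau(D^2\underline u+D^2\psi,x)=\vartheta_t(x,\psi)\quad\text{on }\mathbb T.$$
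At $t=0$ it is solved by $\psi=0$. The linearization $g^{ij}\partial_{ij}-\partial_s\vartheta_t$ is invertible on $\mathbb T$, which gives openness. Solutions in $C^{2,\alpha}$ are smooth by Schauder theory. By \eqref{pen}, $\psi$ has no negative minimum and $\psi-\overline\psi$ has no positive maximum, so $0\le\psi\le\overline\psi$. The phase $\vartheta_t(x,\psi(x))$ therefore stays in a compact subset of $[\Theta_c,n\pi/2)$. Theorem \ref{T2} bounds $D\psi$, and hence the Lipschitz norm of the phase. Theorem \ref{T1} and Lemma \ref{EK} then bound $\psi$ in $C^{2,\alpha}$, uniformly in $t$. This gives closedness.

Let $\psi_\tau$ be the solution at $t=1$, and put $u_\tau=\underline u+\psi_\tau$. In $B_1$,
$$|u_\tau-\varphi|\le\tau+N(1-|x|^2),\qquad F_\tau(D^2u_\tau,x)=\frac{n\pi}2-\Big(\frac{n\pi}2-\theta_\tau\Big)e^{-\tau\psi_\tau}.$$
These phases are at least $\Theta_c$ and tend to $\theta$ uniformly as $\tau\to0$. By Theorem \ref{T2}, $D\psi_\tau$ is bounded on compact subsets of $B_1$, uniformly in $\tau$. So on each compact subset the gradient of the phase is at most $\operatorname{Lip}\theta+1$ for small $\tau$. By Theorem \ref{T1} and Lemma \ref{EK}, a subsequence of $u_\tau$ converges in $C^2_{\rm loc}(B_1)$ to a solution $u$ with boundary values $\varphi$. Its interior $C^{2,\alpha}$ bounds depend on $\varphi$ only through $\sup|u|$.

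Finally, approximate a continuous $\varphi$ uniformly by smooth data. The solutions converge uniformly by the first paragraph, and the interior bounds pass to the limit.
\end{proof}

\appendix
\section{A quadratic form}

Inequalities of the following type, with other constants, are proved in \cite[Section 3]{Z1}. We give a short direct proof.

\begin{lemma}\label{quad}
Let $n\ge3$, $\sum_i\arctan\lambda_i\ge\Theta_c$ and $\sum_it_i=0$. For each $k$,
$$\Big(\sum_i\lambda_i^2t_i\Big)^2\le\frac{16}9\,TR_k,\qquad R_k:=\lambda_k^2\sum_i\lambda_it_i^2+\sum_{i\ne k}(\lambda_i+\lambda_k)\lambda_i^2t_i^2.$$
\end{lemma}

\begin{proof}
If $\lambda_n\ge0$, then $R_k\ge\sum\lambda_i^3t_i^2$ and the Cauchy--Schwarz inequality suffices.

Let $\lambda_n<0$. The claim and Lemma \ref{eig}(ii) are homogeneous in $\lambda$. So we may assume $\lambda_n=-1$, with $\lambda_i>1$ for $i<n$ and $\sum_{i<n}1/\lambda_i\le1$. Then $T+1\ge(n-1)^2\ge4$, and
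$$\sum_i\lambda_i^2t_i=\sum_{i<n}(\lambda_i^2-1)t_i.$$
Since $(1-x)(1+x)^2\le\frac{32}{27}$ on $[0,1]$, we have
\begin{equation}\label{3227}
(\lambda_i^2-1)^2\le\tfrac{32}{27}\lambda_i^3(\lambda_i-1),\qquad i<n.
\end{equation}

{\bf Case 1.} $k=n$. By Lemma \ref{eig}(ii), $R_n\ge\sum_{i<n}(\lambda_i-1)\lambda_i^2t_i^2$. The Cauchy--Schwarz inequality and \eqref{3227} give $(\sum\lambda_i^2t_i)^2\le\frac{32}{27}(T+1)R_n\le\frac{16}9TR_n$.

{\bf Case 2.} $k<n$. Put $a=\lambda_k$, let $\sum'$ denote the sum over $i\ne k,n$, and put $s=\sum't_i$. Then
$$R_k=a^3t_k^2+{\sum}'\lambda_i^3t_i^2+{\sum}'a(a+\lambda_i)\lambda_it_i^2-(a^2-a+1)(t_k+s)^2.$$
From $\sum'1/\lambda_i\le(a-1)/a$ we get $a+\lambda_i\ge a^2/(a-1)$ and $\sum'\lambda_it_i^2\ge as^2/(a-1)$. So the third term is at least $a^4s^2/(a-1)^2$. Next,
$$1-(a^2-a+1)\Big[\frac3{a^2(a+2)}+\frac{(a-1)^2}{a^4}\Big]=\frac{(a-1)(5a^2-3a+2)}{a^4(a+2)}\ge0.$$
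By the Cauchy--Schwarz inequality, this implies
$$(a^2-a+1)(t_k+s)^2\le\frac{a^2(a+2)}3t_k^2+\frac{a^4}{(a-1)^2}s^2.$$
Hence $R_k\ge\frac23a^2(a-1)t_k^2+\sum'\lambda_i^3t_i^2$. Using Cauchy--Schwarz once more, with \eqref{3227},
$$\Big(\sum_i\lambda_i^2t_i\Big)^2\le\frac{32}{27}\Big[\frac32a+{\sum}'(\lambda_i-1)\Big]R_k\le\frac{16}9TR_k.$$
The last step holds because $\sum'$ has at least one term, so that $a+\sum'(\lambda_i-1)\le T$.
\end{proof}

\section{Two examples}\label{ex}

In both examples $A=I$ and $0<\tau<1$.

\medskip\noindent\emph{Exponential growth in Theorem \ref{T1}.} This example is of the kind used in \cite{MoS}, and we include it for convenience. Let
$$\rho=\sqrt{x_1^2+\tau^2\cos^2x_2},\qquad v=x_1\operatorname{arsinh}\frac{x_1}{\tau\cos x_2}-\rho.$$
Then $v_{11}=1/\rho$, $v_{12}=x_1\tan x_2/\rho$ and $v_{22}=\rho\sec^2x_2-\tau^2\sin^2x_2/\rho$. So $v$ is convex, $\det D^2v=1$, and its phase is $\pi/2$. For a suitable $s\ge0$, the function $u=v+\frac s2(x_3^2+\dots+x_n^2)$ has any prescribed constant phase in $[\Theta_c,\Theta_c+\pi/2)$. It satisfies $\osc_{B_1}u\le\log(1/\tau)+C(s)$, while $u_{11}(0)=1/\tau$.

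\medskip\noindent\emph{The oscillation condition in Theorem \ref{T2}.} Let $\rho=(|x-\tau e_1|^2+\tau^2)^{1/2}$ and $u=N\rho^{1-1/n}$. The Hessian has $n-1$ eigenvalues equal to $t=N(1-\frac1n)\rho^{-1-1/n}$, and the remaining one is at least $-t/n$. So the phase is at least
$$\Theta_c+\arctan\frac nt-(n-1)\arctan\frac1t.$$
This exceeds $\Theta_c$ in $B_1$ if $N=N(n)$ is large. As $\tau\to0$, $\osc_{B_1}u$ stays bounded, while $|Du(0)|=c(n)\tau^{-1/n}\to\infty$.

\end{document}
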